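\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{Two Short Proofs for Clan Embeddings into Ultrametrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clan embedding represents every point of a metric space by a set of copies, one of them its chief, so that the distance between two points is approximated from the chief of either one to some copy of the other. Filtser and Le proved that every $n$-point metric space has a uniform distribution over polynomially many clan embeddings into ultrametrics, with distortion $O(\frac{\log n}{\eps})$ and $1+\eps$ expected copies per point, or with distortion $16k$ and $O(n^{1/k})$ expected copies per point. We prove this theorem in about a page, without multiplicative weights, and reduce the support sizes to $O(n/\eps)$ and $n$.

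We then give an independent argument that needs no weights, region growing or duality. It repeats a random partition and retires each point the first time it is padded. This yields the $1+\eps$ result with support $O(\frac{\log n}{\eps})$ in place of $O(\frac{n\log n}{\eps^2})$, and the second result with support $O(\log n)$ but distortion $32k$.
\end{abstract}

\section{Introduction}

Many problems on metric spaces become easy on trees, so one would like to approximate an arbitrary metric by a tree metric. A one-to-one embedding cannot do this: the $n$-cycle already requires distortion $\Omega(n)$ \cite{RR98}. Stochastic embeddings \cite{Bar96,FRT04} therefore bound the distortion only in expectation, and Ramsey-type embeddings \cite{BLMN05,MN07} bound it only for a large subset of the points.

\paragraph{Clan embeddings}
Filtser and Le \cite{FL21} keep a worst-case bound for all pairs and pay by duplicating points. A point $x$ is sent to a set $f(x)$ of copies, which contains a distinguished copy $\chi(x)$. No distance may shrink, and for all $x,y$, some copy of $y$ must lie within $t\cdot d(x,y)$ of $\chi(x)$ (see Definition~\ref{def:clan}). Their main theorem shows that very little duplication is needed.

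\begin{theorem}[Clan embedding into an ultrametric {\cite[Theorem 1]{FL21}}]\label{thm:main}
Let $(X,d)$ be a metric space on $n$ points.
\begin{enumerate}
\item For every $\eps\in(0,1]$, there is a uniform distribution over $O(n\log n/\eps^2)$ clan embeddings of $X$ into ultrametrics, each of distortion $O(\frac{\log n}{\eps})$, under which $\E[|f(x)|]\le1+\eps$ for all $x\in X$.
\item For every $k\in\N$, there is a uniform distribution over $O(n^{1+2/k}\log n)$ clan embeddings of $X$ into ultrametrics, each of distortion $16k$, under which $\E[|f(x)|]=O(n^{1/k})$ for all $x\in X$.
\end{enumerate}
\end{theorem}

The proof in \cite{FL21} starts from a decomposition lemma of Bartal \cite{Bar21}, and applies it recursively to a measure that gives every point mass at least $1$. It then passes to probability measures, separately for each assertion, and bounds the size of the largest clan. Finally, it runs a multiplicative weights algorithm whose number of iterations depends on that bound. We are not aware of a simpler proof in the literature.

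\paragraph{A short proof}
We obtain both assertions from one inequality.

\begin{theorem}[Clan embeddings with linear support]\label{thm:lp}
For every $n$-point metric space $(X,d)$ and all $k,N\in\N$, there are clan embeddings $(f_1,\chi_1),\dots,(f_N,\chi_N)$ of $X$ into ultrametrics, each of distortion $16k$, such that
\[
\forall x\in X,\qquad \frac1N\sum_{i=1}^N|f_i(x)|\le\Big(1+\frac nN\Big)\cdot n^{1/k}~.
\]
\end{theorem}

Theorem~\ref{thm:main} follows at once. For its second assertion take $N=n$. For its first, take $N=\lceil 3n/\eps\rceil$ and $k=\big\lceil\frac{\ln n}{\ln(1+\eps/3)}\big\rceil=O(\frac{\log n}{\eps})$; the bound is then at most $(1+\eps/3)^2\le1+\eps$.

\paragraph{Sampling a clan embedding directly}
Like Theorem~\ref{thm:main}, Theorem~\ref{thm:lp} is an existence statement, whereas the proof in \cite{FL21} also supplies an algorithm. Our second argument is an algorithm, and it controls the whole distribution of each clan size.

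\begin{theorem}[Direct sampling]\label{thm:sample}
Given an $n$-point metric space $(X,d)$ and $k\in\N$, one can sample, in expected polynomial time, a clan embedding into an ultrametric with distortion $32k$ such that
\[
\Pr[|f(x)|>m]\le(1-n^{-1/k})^m\qquad\text{for all }x\in X,\ m\in\N~.
\]
In particular, $\E[|f(x)|]\le n^{1/k}$. Moreover, the first assertion of Theorem~\ref{thm:main} holds with support size $O(\frac{\log n}{\eps})$, and the second holds with support size $O(\log n)$ if $16k$ is replaced by $32k$.
\end{theorem}

Thus the sampler strengthens the first assertion, but loses a factor of $2$ in the distortion of the second. Table~\ref{tab} compares the bounds. The other results of \cite{FL21}, on lower bounds, spanning trees and minor-free graphs, are not considered here.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Reference} & \textbf{Distortion} & \textbf{Expected copies} & \textbf{Support size}\\ \hline
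\cite{FL21} & $O(\log n/\eps)$ & $1+\eps$ & $O(n\log n/\eps^2)$\\
Theorem~\ref{thm:lp} & $O(\log n/\eps)$ & $1+\eps$ & $O(n/\eps)$\\
Theorem~\ref{thm:sample} & $O(\log n/\eps)$ & $1+\eps$ & $O(\log n/\eps)$\\ \hline
\cite{FL21} & $16k$ & $O(n^{1/k})$ & $O(n^{1+2/k}\log n)$\\
Theorem~\ref{thm:lp} & $16k$ & $2n^{1/k}$ & $n$\\
Theorem~\ref{thm:sample} & $32k$ & $3n^{1/k}$ & $O(\log n)$\\ \hline
\end{tabular}
\caption{\small Uniform distributions over clan embeddings into ultrametrics.}\label{tab}
\end{table}

\subsection{Paper Overview}
Both proofs cover the space by smaller sets so that each small ball lies in one of them, embed these sets recursively, and glue the results (Observation~\ref{obs:glue}). That observation and Section~\ref{sec:lp} form the complete proof of Theorem~\ref{thm:main}. Section~\ref{sec:sample} can be read independently of Section~\ref{sec:lp}.

\paragraph{Clan embedding into an ultrametric}
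We keep the two-way recursion and the potential function of \cite{Bar21,FL21}, and make three changes. First, we choose the radius before the center, by looking only at the mass of the heaviest ball of each radius. A telescoping product then replaces the decomposition lemma. Second, we charge $\mu(x)^{1+1/k}$ for a copy of $x$, rather than $\mu(x)$. The resulting bound is homogeneous, holds for every measure, and gives exactly $n^{1/k}$. No conversion between measures is needed, and the two regimes are handled together. Third, we round down a basic solution of a packing linear program. Rounding down cannot violate a packing constraint, however large the clans are, so both the bound on the largest clan and the multiplicative weights analysis disappear.

\paragraph{Sampling a clan embedding directly}
Suppose that every ball of radius $\delta$ should lie in some cluster. We draw independent random partitions. A point takes part until the first time it is padded at radius $2\delta$, and then retires. When the first point of a $\delta$-ball retires, the whole ball is still taking part and lies in that point's cluster. So every ball is covered, with no union bound, and the number of clusters containing a point is geometrically distributed. Over the scales, the padding probabilities multiply to at least $n^{-1/k}$.

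\subsection{Related Work}
\textbf{Embeddings with copies.} These go back to the multi-embeddings of Bartal and Mendel \cite{BM04}. Haeupler, Hershkowitz and Zuzic \cite{HHZ21} embed graphs into trees with $O(\log n)$ copies per vertex, preserving the cost of subgraphs. Filtser \cite{Fil21} extends clan embeddings to hop-constrained distances, again by treating weighted points first.

\textbf{Weighted Ramsey theorems and duality.} Raising weights to a power comes from the weighted Ramsey problem \cite{BLMN05,Bar21}, and clusters are grown around heaviest balls in \cite{ACEFN20}. Linear programming was used to obtain small distributions over trees by Charikar et al.\ \cite{CCGGP98}. Bounding the support through a basic solution is standard.

\textbf{Random partitions.} The partition in Section~\ref{sec:sample} is that of Calinescu, Karloff and Rabani \cite{CKR04}. Its padding estimate, which we reprove, and the telescoping of this estimate over scales are due to Mendel and Naor \cite{MN07}. Their distance oracle also discards points once they have been padded. Taking a fixed number of independent partitions is a familiar way to build a sparse cover (see e.g.\ \cite{ENW14}). What we add is the retirement rule at twice the radius, applied separately at each scale. Recently, Filtser and Zuzic \cite{FZ26} replaced multiplicative weights by direct sampling for hop-constrained Ramsey-type embeddings, where points are excluded rather than copied.

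\section{Preliminaries}
Throughout, $(X,d)$ is a metric space with $n\ge2$ points, and $k$ is a positive integer. We write $B(x,r)=\{y\in X: d(x,y)\le r\}$ and $B_A(x,r)=B(x,r)\cap A$. For $\mu:X\to\R_{\ge0}$, let $\mu(A)=\sum_{x\in A}\mu(x)$. An \emph{ultrametric} is a metric space $(U,d_U)$ in which $d_U(a,c)\le\max\{d_U(a,b),d_U(b,c)\}$ for all $a,b,c$. As in \cite{FL21}, a uniform distribution is taken over a list, which may contain repetitions.

\begin{definition}[Clan embedding \cite{FL21}]\label{def:clan}
A \emph{clan embedding} $(f,\chi)$ of $A\subseteq X$ into $(U,d_U)$ assigns pairwise disjoint sets $f(x)\subseteq U$ and points $\chi(x)\in f(x)$ to the points $x\in A$, such that $d_U(x',y')\ge d(x,y)$ whenever $x'\in f(x)$ and $y'\in f(y)$. It has \emph{distortion} $t$ if $\min_{y'\in f(y)}d_U(\chi(x),y')\le t\cdot d(x,y)$ for all $x,y\in A$.
\end{definition}

From now on, every target is an ultrametric. A singleton is always embedded with one copy. For larger sets we use the gluing step of \cite{FL21}, in the following form. A list $A_1,\dots,A_s$ of nonempty subsets of $A$ is a \emph{$t$-cover} of $A$ if, for every $x\in A$, the ball $B_A(x,\diam(A)/t)$ is contained in some $A_i$.

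\begin{observation}[Gluing]\label{obs:glue}
Let $A_1,\dots,A_s$ be a $t$-cover of $A$, where $|A|\ge2$, and let $(f_i,\chi_i)$ be a clan embedding of $A_i$ with distortion $t$. Then $A$ has a clan embedding $(f,\chi)$ with distortion $t$ and $|f(x)|=\sum_{i:\,x\in A_i}|f_i(x)|$.
\end{observation}
\begin{proof}
Let $D=\diam(A)$. Take the disjoint union of the targets, truncate all distances at $D$, and place different targets at distance $D$ from each other. This is an ultrametric, and no distance of $A$ has shrunk. Set $f(x)=\bigcup_{i:\,x\in A_i}f_i(x)$, and set $\chi(x)=\chi_i(x)$ for the first $i$ with $B_A(x,D/t)\subseteq A_i$. If $d(x,y)\le D/t$, then $y\in A_i$ and the distortion bound is inherited from $(f_i,\chi_i)$. Otherwise, every copy of $y$ is within $D<t\cdot d(x,y)$ of $\chi(x)$.
\end{proof}

To cover a set of diameter $D$, both proofs use the radii
\begin{equation}\label{eq:radii}
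r_j=\frac D8+j\cdot\frac{D}{8k}\qquad(j=0,1,\dots,k)~,
\end{equation}
which run from $r_0=D/8$ to $r_k=D/4$.

\section{Clan Embedding into an Ultrametric}\label{sec:lp}
Here we prove Theorem~\ref{thm:lp}, and with it Theorem~\ref{thm:main}. We first construct a single embedding that is good for a given measure, and then apply duality.

\begin{lemma}\label{lem:weighted}
For every $\mu:X\to\R_{\ge0}$, there is a clan embedding $(f,\chi)$ of $X$ with distortion $16k$ such that $\sum_{x\in X}\mu(x)^{1+1/k}\,|f(x)|\le\mu(X)^{1+1/k}$.
\end{lemma}
\begin{proof}
Let $M_A(r)=\max_{v\in A}\mu(B_A(v,r))$. This is nondecreasing in both $A$ and $r$. We show by induction on $|A|$ that every nonempty $A\subseteq X$ has a clan embedding with distortion $16k$ and
\begin{equation}\label{eq:ind}
\sum_{x\in A}\mu(x)^{1+1/k}\,|f(x)|\le\mu(A)\cdot M_A\big(\diam(A)/4\big)^{1/k}~.
\end{equation}
The lemma is the case $A=X$, as $M_X(r)\le\mu(X)$. For a singleton, \eqref{eq:ind} is an equality.

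Suppose $D=\diam(A)>0$, and put $m_j=M_A(r_j)$. Some $j\in\{0,\dots,k-1\}$ satisfies
\begin{equation}\label{eq:j}
m_{j+1}\cdot m_0^{1/k}\le m_j\cdot m_k^{1/k}~,
\end{equation}
because the product over $j$ of either side is $m_0m_1\cdots m_k$. Let $Q=B_A(v,r_j)$, with $v\in A$, be a ball of mass $m_j$, and let $P=B_A(v,r_{j+1})$. Then $\mu(P)\le m_{j+1}$ and $\diam(P)\le D/2$. Since $v\in Q\subseteq P\ne A$, both $P$ and $A\setminus Q$ are nonempty proper subsets of $A$. They form a $16k$-cover: a ball $B_A(x,\frac{D}{16k})$ that meets $Q$ lies in $P$, as $r_{j+1}-r_j=\frac{D}{8k}$, and one that misses $Q$ lies in $A\setminus Q$.

Embed both sets by induction, and glue. By monotonicity, $M_P(\diam(P)/4)\le m_0$ and $M_{A\setminus Q}(\diam(A\setminus Q)/4)\le m_k$. Hence the left side of \eqref{eq:ind} is at most
\[
m_{j+1}\cdot m_0^{1/k}+(\mu(A)-m_j)\cdot m_k^{1/k}\overset{\eqref{eq:j}}{\le}\mu(A)\cdot m_k^{1/k}~,
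\]
which is the right side of \eqref{eq:ind}.
\end{proof}

We use two textbook facts about a feasible and bounded linear program $\max\{c^\top z: Mz\le b,\ z\ge0\}$, where $M$ has $n$ rows \cite{Sch86}. Its value equals $\min\{b^\top w: M^\top w\ge c,\ w\ge0\}$, and it has an optimal solution with at most $n$ nonzero coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Let $\mathcal F$ be the family of embeddings produced by Lemma~\ref{lem:weighted} as $\mu$ varies. It is finite, since each step of the recursion only chooses $j$ and $v$. Consider the program
\[
\text{maximize}\quad\sum_{f\in\mathcal F}z_f\qquad\text{subject to}\quad z\ge0\quad\text{and}\quad\sum_{f\in\mathcal F}z_f\,|f(x)|\le1\quad\forall x\in X~.
\]
It is feasible, and it is bounded because $|f(x)|\ge1$. Its dual minimizes $\sum_xw(x)$ over all $w\ge0$ with $\sum_xw(x)|f(x)|\ge1$ for every $f\in\mathcal F$. Given such a $w$, apply Lemma~\ref{lem:weighted} to $\mu=w^{k/(k+1)}$. By convexity of $s\mapsto s^{1+1/k}$,
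\[
1\le\sum_{x}w(x)|f(x)|\le\mu(X)^{1+1/k}\le n^{1/k}\sum_x\mu(x)^{1+1/k}=n^{1/k}\sum_xw(x)~.
\]
So the value of the program is at least $n^{-1/k}$.

Take an optimal $z$ with at most $n$ nonzero coordinates, set $L=(N+n)\cdot n^{1/k}$, and list each $f\in\mathcal F$ exactly $\lfloor Lz_f\rfloor$ times. The list has length at least $L\cdot n^{-1/k}-n=N$, and each point has at most $L$ copies over the entire list. Its first $N$ entries satisfy the theorem.
\end{proof}

\section{Sampling a Clan Embedding Directly}\label{sec:sample}
We turn to Theorem~\ref{thm:sample}. Let $\Geo(p)$ be the number of tosses up to and including the first head, for a coin that shows heads with probability $p$. Write $Z\preceq\Geo(p)$ if $\Pr[Z>m]\le(1-p)^m$ for all integers $m\ge0$. This implies $\E[Z]\le1/p$.

\begin{fact}\label{fact:geo}
Suppose that a first experiment determines $T\preceq\Geo(p)$ and that, given its outcome, $Z_1,\dots,Z_T$ are independent with $Z_i\preceq\Geo(q)$. Then $Z_1+\dots+Z_T\preceq\Geo(pq)$.
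\end{fact}
\begin{proof}
By monotonicity, we may assume that all the variables are independent and exactly geometric. Toss a $q$-coin repeatedly, and after each head toss a $p$-coin. The sum is distributed as the number of $q$-tosses made until both coins show heads.
\end{proof}

The next lemma handles one scale.

\begin{lemma}\label{lem:cover}
Let $A\subseteq X$ have diameter $D>0$. There is a random $32k$-cover of $A$, by sets of diameter at most $D/2$, in which the number $T_y$ of sets containing any given $y\in A$ satisfies
\[
T_y\preceq\Geo(p_y)~,\qquad\text{where}\quad p_y=\left(\frac{|B(y,D/8)|}{|B(y,D/4)|}\right)^{1/k}.
\]
\end{lemma}
\begin{proof}
Initially all points of $A$ are \emph{active}. Repeat the following round, with fresh randomness, until no point is active.
\begin{enumerate}
\item Choose a uniformly random ordering of $X$ and, independently, a uniformly random $j\in\{0,\dots,k-1\}$. Let $\rho=(r_j+r_{j+1})/2$.
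\item Assign each active point $y$ to the first point of $B(y,\rho)$ in the ordering. The points assigned to a common center form a \emph{cluster}. Append all the clusters to the cover.
\item Retire each active point $y$ for which the first point of $B(y,r_{j+1})$ lies in $B(y,r_j)$.
\end{enumerate}
Every cluster has diameter at most $2\rho\le D/2$. A point $y$ lies in exactly one cluster in each round in which it is active. Independently of earlier rounds, it then retires with probability
\[
\frac1k\sum_{j=0}^{k-1}\frac{|B(y,r_j)|}{|B(y,r_{j+1})|}\ge\Bigg(\prod_{j=0}^{k-1}\frac{|B(y,r_j)|}{|B(y,r_{j+1})|}\Bigg)^{1/k}=p_y~,
\]
by the AM--GM inequality. So $T_y\preceq\Geo(p_y)$, and the process ends almost surely.

It remains to check that each ball $K=B_A(x,\frac{D}{32k})$ is covered. Consider the first round in which some $y\in K$ retires, and let $v\in B(y,r_j)$ be the first point of $B(y,r_{j+1})$. Every $z\in K$ is active in this round, and $d(y,z)\le\frac{D}{16k}=\rho-r_j=r_{j+1}-\rho$. Therefore
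\[
v\in B(y,r_j)\subseteq B(z,\rho)\subseteq B(y,r_{j+1})~,
\]
so $v$ is also the first point of $B(z,\rho)$. Thus all of $K$ lies in the cluster of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
To embed a set $A$ with $|A|\ge2$, draw the cover of Lemma~\ref{lem:cover}, embed its sets recursively and independently, and glue. These sets have smaller diameter than $A$, so they are proper subsets. The distortion is $32k$ by Observation~\ref{obs:glue}. We claim that every $y\in A$ satisfies
\[
|f(y)|\preceq\Geo\big(|B(y,\diam(A)/4)|^{-1/k}\big)~.
\]
This is clear for a singleton. Otherwise let $D=\diam(A)$. By induction, the number of copies that $y$ receives from each of its $T_y$ clusters is $\preceq\Geo(q)$, where $q=|B(y,D/8)|^{-1/k}$. Since $p_y\cdot q=|B(y,D/4)|^{-1/k}$, Fact~\ref{fact:geo} gives the claim. Taking $A=X$, we get $|f(y)|\preceq\Geo(n^{-1/k})$.

The recursion has depth less than $n$ and one leaf per copy, hence at most $n^{1+1/k}$ leaves in expectation. Each round takes polynomial time and creates at least one recursive call. So the expected running time is polynomial.

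For the bounds on the support, draw $N$ independent embeddings and let $S_x=\sum_{i=1}^N|f_i(x)|$. For an integer $L$, the probability that $S_x>L$ is at most the probability of seeing fewer than $N$ heads in $L$ tosses of a coin with bias $p=n^{-1/k}$. We use the Chernoff bounds for a binomial variable $Y$ \cite[Theorems 4.4 and 4.5]{MU05}: $\Pr[Y\ge R]\le2^{-R}$ for $R\ge6\,\E[Y]$, and $\Pr[Y\le\E[Y]/2]\le e^{-\E[Y]/8}$.
\begin{enumerate}
\item Given $\eps$, take $k=\lceil12\ln n/\eps\rceil$, $N=\lceil\log_2(2n)/\eps\rceil$ and $L=\lfloor(1+\eps)N\rfloor$. Fewer than $N$ heads means more than $\eps N$ tails. The expected number of tails is at most $2N(1-p)\le2N\frac{\ln n}{k}\le\frac{\eps N}{6}$. Hence $\Pr[S_x>(1+\eps)N]\le2^{-\eps N}\le\frac1{2n}$.
\item Given $k$, take $N=\lceil4\ln(2n)\rceil$ and $L=\lceil2N/p\rceil\le3N/p$. The expected number of heads is at least $2N$. Hence $\Pr[S_x>3n^{1/k}N]\le e^{-N/4}\le\frac1{2n}$.
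\end{enumerate}
In either case, with probability at least $\frac12$ no point exceeds its bound. The uniform distribution over the $N$ samples is then as required.
\end{proof}

\end{document}
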